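\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\WF}{WF}

\title[Commutativity of convolution of valuations]{Commutativity of the convolution of bi-invariant valuations on compact Lie groups}
\author{Claude}
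\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bi-invariant smooth valuations on a compact Lie group form an algebra under the convolution of Alesker and Bernig. This algebra is commutative for tori and for the groups of dimension three. We determine all compact connected semisimple groups for which it is commutative: they are those with Lie algebra $\su(2)$ or $\su(2)\oplus\su(2)$. The proof rests on a multiplicative kinematic formula for small convex bodies, valid on every compact connected Lie group. As an application, we show that in all the other compact semisimple groups, the mean volume of a product of three randomly translated convex bodies can depend on the order of the factors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}
Bernig and Fu~\cite{BF06} introduced a convolution product on the space of smooth translation-invariant valuations of a Euclidean space. It extends the Minkowski sum of convex bodies, and it is dual to the additive kinematic formulas of integral geometry. Like the Minkowski sum, it is commutative.

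Using Alesker's theory of valuations on manifolds~\cite{Al1,Al2,Al4}, Alesker and Bernig~\cite{AB17} carried this construction over to Lie groups. If $G$ is a compact Lie group, the smooth valuations that are invariant under left and right translations form an algebra under convolution, which we denote by
\[
\A(G)=\V^\infty(G)^{G\times G}.
\]
It encodes the mean values of valuations on product sets $KgL$, where $g$ is a random element of $G$.

This algebra was studied by Bernig, Faifman and Kotrbat\'y~\cite{BFK}. They expressed the convolution of invariant valuations in terms of differential forms, and showed that $\A(G)$ is infinite-dimensional for every compact connected group of dimension at least two other than $S^3$ and $\mathrm{SO}(3)$. They also computed $\A(S^3)$. The corresponding kinematic formulas, due to Bernig and Lebovici~\cite[Thm.~6]{BL}, are symmetric in their two arguments.

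The known examples lead to a basic question: \emph{is $\A(G)$ always commutative?} Two classical facts point in this direction. Measures that are invariant under conjugation commute with each other, and so do subsets that are invariant under conjugation. Valuations are a common generalization of measures and of sets. To our knowledge, the question has not been decided for any semisimple group of rank at least two.

\subsection{Contributions}
We show that the answer is negative, and we find all the exceptions among semisimple groups. In what follows, $G$ carries a bi-invariant Riemannian metric and its Haar probability measure, denoted by $\vol$ or $dg$, and $\g$ is its Lie algebra.

\subsubsection*{Commutativity}
Our main result is the following classification.

\begin{mainthm}\label{main:classification}
Let $G$ be a non-trivial compact connected semisimple Lie group. The algebra $\A(G)$ is commutative if and only if $\g$ is isomorphic to $\su(2)$ or to $\su(2)\oplus\su(2)$.
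\end{mainthm}

The case of $\su(2)$ is contained in~\cite{BFK}. Our proof of non-commutativity applies to any compact connected group that has a simple factor of rank at least two, or at least three simple factors. We do not treat the remaining non-abelian groups, which have one or two factors $\su(2)$ and a center of positive dimension.

\subsubsection*{Mean volumes of products}
For any two compact sets $K,L\subset G$, one has
\[
\int_G\vol(KgL)\,dg=\int_G\vol(LgK)\,dg,
\]
because $z\in KgL$ is equivalent to $g^{-1}\in Lz^{-1}K$. With a third factor the symmetry breaks down, even for convex bodies that are as small as one wishes.

\begin{mainthm}\label{main:volumes}
Let $G$ be a compact connected semisimple Lie group of dimension greater than six. Every neighborhood of the identity contains geodesically convex bodies $K,L,N$ with smooth boundaries such that
\[
\int_{G\times G}\vol(KgLg'N)\,dg\,dg'\neq\int_{G\times G}\vol(LgKg'N)\,dg\,dg'.
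\]
\end{mainthm}

\subsubsection*{A multiplicative kinematic formula}
Both theorems come from a formula for the mean curvature integrals of a product. Let $S\subset\g$ be the unit sphere. If $K\subset G$ is a compact domain with smooth boundary, its \emph{left Gauss map} $\partial K\to S$ sends a point to its outer unit normal, moved to the identity by left translation. When this map is a diffeomorphism, we denote its inverse by $x_K$, and we consider
\[
\rho_K(\xi)=x_K(\xi)^{-1}\,dx_K(\xi)\colon \xi^\perp\to\xi^\perp,\qquad \xi\in S.
\]
We extend $\rho_K(\xi)$ to $\g$ by letting it vanish on $\xi$. For an abelian group, its eigenvalues on $\xi^\perp$ are the principal radii of curvature.

By a \emph{minor} of order $j$ we mean a function on $\mathrm{End}(\g)$ of the form
\[
D(\rho)=\det\big(\langle u_a,\rho v_b\rangle\big)_{1\le a,b\le j},\qquad u_a,v_b\in\g\otimes\C.
\]
For every minor $D$ and every $f\in C^\infty(S)$ there is a left-invariant smooth valuation $\mu_{f,D}$ whose value on a convex body $K$ as above is
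\begin{equation}\label{eq:mu}
\mu_{f,D}(K)=\int_S f(\xi)\,D\big(\rho_K(\xi)\big)\,d\xi.
\end{equation}
We write $K^k=kKk^{-1}$ and $\Pi_\xi v=[v,\xi]$. We call a convex body $A\subset\g$ an \emph{ovaloid} if its boundary is real analytic and has positive Gauss curvature.

\begin{mainthm}\label{main:kinematic}
Let $G$ be a compact connected Lie group of dimension at least two and let $A,B\subset\g$ be ovaloids. Put $K=\exp(\eps A)$ and $L=\exp(\eps B)$. If $\eps>0$ is small enough, then for all $f$ and $D$ we have
\[
\int_{G\times G}\mu_{f,D}(K^kL^l)\,dk\,dl
=\int_S f(\xi)\int_{G\times G}D\big(\rho_k+\sigma_l+\rho_k\Pi_\xi\sigma_l\big)\,dk\,dl\,d\xi,
\]
where $\rho_k=\rho_{K^k}(\xi)$ and $\sigma_l=\rho_{L^l}(\xi)$.
\end{mainthm}

This is a geometric counterpart of the formula of~\cite{BFK} for the convolution of invariant forms. Its only asymmetric term is $\rho_k\Pi_\xi\sigma_l$, and the task is to decide whether this term survives the averaging. The distributions of $\rho_k$ and $\sigma_l$ cannot be prescribed, since they come from second derivatives of functions along an adjoint orbit. We get around this by varying the second derivatives in directions normal to the orbit. Each such direction allows one average over $G$ to be replaced with an average over a maximal torus. In rank two there is a single direction available, and we handle the remaining average with the Cartan $3$-form.

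\subsection{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation and lists the results on valuations that we use. Section~\ref{sec:bodies} deals with products of small convex bodies and contains the proof of Theorem~\ref{main:kinematic}. The two implications of Theorem~\ref{main:classification} are proved in Sections~\ref{sec:noncomm} and~\ref{sec:comm}. Theorem~\ref{main:volumes} is proved in Section~\ref{sec:volumes}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
From now on, $G$ is a compact connected Lie group of dimension $n\ge2$.
\begin{itemize}
\item The inner product of $\g$ is extended complex bilinearly to $\g\otimes\C$ and to its exterior and tensor powers. For $v\in\g$, the endomorphism $\langle v,\cdot\rangle v$ is written $v\otimes v$. The map $\Pi_\xi$ is skew-symmetric.
\item The vectors $u_a$ and $v_b$ that define a minor are called its \emph{rows} and \emph{columns}. The differential of a minor $D$ at $\rho$ is written $dD_\rho$.
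\item The cosphere bundle of $G$ is identified with $G\times S$ by the metric and by left translations. The normal cycle of a compact domain $K$ with smooth boundary is the graph $N(K)\subset G\times S$ of its left Gauss map.
\item A compact subset of $G$ is \emph{convex} if it lies in a ball whose radius is less than the convexity radius, and contains the minimizing geodesic between any two of its points. Translates and inverses of convex sets are convex. The intersection of two convex sets is empty or contractible.
\item The support function of a convex body $A\subset\g$ is $h_A$. If $A$ is an ovaloid, the inverse of its Gauss map is $\nabla h_A|_S$; see~\cite[Sec.~2.5]{Sch}.
\end{itemize}

\subsection{Smooth and generalized valuations}
A \emph{smooth valuation} on $G$ is a functional on compact submanifolds with corners of the form
\[
\mu(P)=\int_P\beta+\int_{N(P)}\omega,\qquad \beta\in\Omega^n(G),\quad\omega\in\Omega^{n-1}(G\times S).
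\]
For instance, let $\theta$ be the left Maurer--Cartan form and let $v^\top$ be the tangential part on $S$ of a constant vector $v$. The valuation $\mu_{f,D}$ of~\eqref{eq:mu} is obtained by taking $\beta=0$ and
\[
\omega=f\,\langle u_1,\theta\rangle\wedge\dots\wedge\langle u_j,\theta\rangle\wedge\iota_{v_j^\top}\cdots\iota_{v_1^\top}d\xi .
\]

Smooth valuations form a commutative algebra $\V^\infty(G)$ under the Alesker product. The elements of its topological dual are the \emph{generalized valuations}, and the pairing $\langle\mu,\nu\rangle=(\mu\cdot\nu)(G)$ embeds $\V^\infty(G)$ in this dual~\cite{Al4}. A generalized valuation is described by an $n$-current $C$ on $G$ and an $(n-1)$-current $T$ on $G\times S$, see~\cite{BB}. It is smooth if and only if both currents are smooth~\cite[Sec.~8]{AB12}. A compact domain $P$ with smooth boundary defines the generalized valuation $[P]\colon\mu\mapsto\mu(P)$, whose currents are $P$ and $N(P)$.

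We need two more results. The first is a consequence of Alesker's description of the graded space associated with the natural filtration of $\V^\infty(G)$.

\begin{prop}[{\cite{Al1}, \cite[Sec.~3]{Al2}}]\label{prop:symbol}
Let $\delta$ be a non-zero left-invariant smooth valuation. There is $j\in\{0,\dots,n\}$ such that
\[
\delta_j(A)=\lim_{\eps\to0^+}\eps^{-j}\,\delta\big(\exp(\eps A)\big)
\]
defines a non-zero smooth translation-invariant valuation on $\g$, homogeneous of degree $j$. If $j=n$, it is a multiple of the volume. If $j<n$, it is given by integrating a translation-invariant form on $\g\times S$ over the normal cycle.
\end{prop}

Since $\delta_j$ is continuous, it does not vanish on all ovaloids.

\begin{prop}[\cite{Fu}]\label{prop:Fu}
Let $(\psi_p)$ be a smooth family of orientation-preserving diffeomorphisms of $G$, and let $dp$ be a smooth compactly supported measure on the parameter manifold. Assume that for every point $z$ of the cosphere bundle, the map $p\mapsto\psi_p(z)$ is a submersion into the cosphere bundle. Let $Q$ be a compact domain with smooth boundary. Then
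\[
\nu(P)=\int\chi\big(P\cap\psi_p(Q)\big)\,dp
\]
is a smooth valuation, and $\langle\mu,\nu\rangle=\int\mu(\psi_p(Q))\,dp$ for all $\mu\in\V^\infty(G)$.
\end{prop}

\subsection{Convolution}
Let $m\colon G\times G\to G$ be the multiplication. The \emph{convolution} of two generalized valuations is $\zeta_1*\zeta_2=m_*(\zeta_1\boxtimes\zeta_2)$, whenever this pushforward is defined. The convolution of two smooth valuations is defined and smooth~\cite[Thm.~1]{AB17}.

In the cosphere bundle of $G\times G$, consider the open set of covectors both of whose components are non-zero. We write its points as $(x,y,[\xi:\lambda\eta])$ with $\xi,\eta\in S$ and $\lambda>0$. The covectors pulled back by $m$ form the submanifold
\begin{equation}\label{eq:Z}
Z=\{\lambda=1,\ \xi=\Ad_y\eta\}
\end{equation}
of this open set. Let $\pi\colon G\times S\to S$ be the projection.

\begin{prop}[{\cite[Props.~4.1 and~4.5]{AB17}}]\label{prop:continuity}
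Let $\Gamma$ be a closed conical subset of $T^*(G\times S)\setminus 0$ that contains no covector pulled back by $\pi$. Then $\zeta_1*\zeta_2$ is defined whenever the current $T_1$ of $\zeta_1$ satisfies $\WF(T_1)\subset\Gamma$. It is jointly sequentially continuous, for the H\"ormander topology attached to $\Gamma$ in the first argument and the weak topology in the second.
\end{prop}

Indeed, the cited results require that the bound for the wave front set of the exterior product be disjoint from the conormal bundle of $Z$. Near $Z$, this bound consists of covectors with no $d\lambda$-component whose component along $(x,\xi)$ lies in $\Gamma\cup 0$. By~\eqref{eq:Z}, a non-zero conormal vector to $Z$ with no $d\lambda$-component has as its component along $(x,\xi)$ a non-zero covector pulled back by $\pi$.

Finally, we need to know that the convolution of two convex bodies is their product.

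\begin{lem}\label{lem:indicator}
Let $K,L\subset G$ be convex domains with real analytic boundaries, and assume that the left Gauss map of $K$ is a diffeomorphism. Then $[K]*[L]$ is the generalized valuation associated with the constructible function $\1_{KL}$.
\end{lem}

\begin{proof}
Bernig and Lebovici~\cite[Cor.~4]{BL} show that $[K]*[L]$ is associated with the function
\[
(\1_K*\1_L)(z)=\chi(K\cap zL^{-1}),
\]
under the following hypothesis: $Z$ is transverse to the strata of a Whitney stratification that defines the normal cycle of $K\times L$, and whose conormal bundles contain the wave front set of this cycle.

The normal cycle of $K\times L$ is a sum of three analytic submanifolds with boundary. Their interiors, their boundaries and the complement of their union give such a stratification. Apart from the open one, the only stratum that meets $Z$ is $N(K)\times N(L)\times\R_{>0}$. On it, $\xi$ and $\lambda$ can be varied freely while $(y,\eta)$ stays fixed, so it is transverse to $Z$.

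The set $K\cap zL^{-1}$ is contractible if $z\in KL$ and empty otherwise. Hence $\1_K*\1_L=\1_{KL}$.
\end{proof}

\section{Products of small convex bodies}\label{sec:bodies}
In this section, $A,B\subset\g$ are fixed ovaloids, $K=\exp(\eps A)$ and $L=\exp(\eps B)$. Note that $K^k=\exp(\eps\Ad_kA)$.

\subsection{The boundary of a product}
The next lemma says that normal cycles of small bodies multiply according to the law of the cotangent groupoid of $G$; see~\cite{CDW} for this groupoid.

\begin{lem}\label{lem:product}
If $\eps$ is small enough, then for all $k,l\in G$ the sets $K^k$, $L^l$ and $K^kL^l$ are convex domains with analytic boundaries, depending smoothly on $k$ and $l$. Their second fundamental forms are positive definite and their left Gauss maps are diffeomorphisms. Moreover,
\begin{equation}\label{eq:rho-limit}
\rho_{K^k}(\xi)=\eps\Hess h_{\Ad_kA}(\xi)+O(\eps^2)
\end{equation}
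uniformly in $k$ and $\xi$, and
\begin{equation}\label{eq:groupoid}
x_{K^kL^l}(\xi)=x_{K^k}(\Ad_y\xi)\,y,\qquad\text{where } y=x_{L^l}(\xi).
\end{equation}
\end{lem}

\begin{proof}
The estimates below are uniform in $k$ and $l$ by compactness, so we take $k=l=1$. We work in the chart $u\mapsto\exp(\eps u)$ on a large fixed ball of $\g$. In this chart the group law, the rescaled left-invariant frame and the rescaled metric depend analytically on $\eps$, and at $\eps=0$ they are those of the Euclidean space $\g$.

For small $\eps$, the left Gauss map of $K$ is therefore a diffeomorphism, and in the chart its inverse is $\nabla h_A+O(\eps)$ in the $C^\infty$ topology. This gives~\eqref{eq:rho-limit}. A domain that is $C^2$-close to an ovaloid is a sublevel set of a function whose Hessian is positive definite for all metrics close to the Euclidean one. Thus $K$ is convex, with positive definite second fundamental form. The same holds for $L$.

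Let $z=xy$ be a boundary point of $KL$, with $x\in K$ and $y\in L$. Then $x\in\partial K$ and $y\in\partial L$. Let $\xi'$ and $\xi$ be the values of the left Gauss maps at $x$ and $y$, and put $v=\Ad_y\xi-\xi'$. If $v\neq0$, then $\langle v,\xi'\rangle<0<\langle v,\Ad_y\xi\rangle$. For small $\tau>0$, the points $x\exp(\tau v)$ and $\exp(-\tau v)y$ are then interior to $K$ and $L$, and their product is $z$. This is impossible, so $\xi'=\Ad_y\xi$.

Hence $\partial(KL)$ is contained in the image of the map on the right-hand side of~\eqref{eq:groupoid}. In the chart this map is $\nabla h_{A+B}+O(\eps)$. It thus parametrizes the boundary of a convex analytic domain $P$ that is $C^\infty$-close to $A+B$. The interior and the complement of $P$ are connected and do not meet $\partial(KL)$. The set $KL$ meets the former and does not contain the latter, so $KL=P$.

Finally, let $y=x_L(\xi)$ and $x=x_K(\Ad_y\xi)$. The domain $xL\subset KL$ touches $\partial(KL)$ at $xy$, so the left Gauss map of $KL$ takes the value $\xi$ there. This proves~\eqref{eq:groupoid}.
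\end{proof}

\subsection{The kinematic formula}

\begin{proof}[Proof of Theorem~\ref{main:kinematic}]
Fix $\xi\in S$ and let $y=x_{L^l}(\xi)$. The derivative of $\xi\mapsto\Ad_{x_{L^l}(\xi)}\xi$ in a direction $v\in\xi^\perp$ is
\[
\Ad_y\big(v+[\sigma_lv,\xi]\big)=\Ad_y(1+\Pi_\xi\sigma_l)v .
\]
By equivariance, we also have $\Ad_y^{-1}\rho_{K^k}(\Ad_y\xi)\Ad_y=\rho_{y^{-1}k}$. Differentiating~\eqref{eq:groupoid} therefore gives
\[
\rho_{K^kL^l}(\xi)=\rho_{y^{-1}k}\,(1+\Pi_\xi\sigma_l)+\sigma_l .
\]
We apply $D$ and integrate over $k$. Since $y$ does not depend on $k$, we may replace $y^{-1}k$ with $k$. Integrating over $l$ and $\xi$ gives the formula.
\end{proof}

\subsection{Averages of convex bodies}
Consider the bi-invariant generalized valuation
\[
\phi_K=\int_{G\times G}[aKb]\,da\,db,
\]
and define $\phi_L$ in the same way.

\begin{prop}\label{prop:average}
If $\eps$ is small enough, then $\phi_K$ and $\phi_L$ belong to $\A(G)$, and every left-invariant smooth valuation $\mu$ satisfies
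\[
\langle\phi_K*\phi_L,\mu\rangle=\int_{G\times G}\mu(K^kL^l)\,dk\,dl .
\]
\end{prop}

\begin{proof}
The current $C$ of $\phi_K$ is a constant function. Its current $T$ is the pushforward of a smooth form by the action map $G\times G\times N(K)\to G\times S$. This map is a submersion, because left translations are transitive on the fibers of $\pi$ and $\pi|_{N(K)}$ is a diffeomorphism. So $T$ is smooth, and $\phi_K\in\A(G)$. The same holds for $L$.

Let $\Gamma$ be the set of non-zero conormal vectors to the submanifolds $N(aKb)$, for $a,b\in G$. It is closed in $T^*(G\times S)\setminus0$ since $G$ is compact. It contains no covector pulled back by $\pi$, since $\pi$ is a diffeomorphism on each of these submanifolds.

Choose finitely supported probability measures $m_i$ on $G\times G$ that converge weakly to the Haar measure. Put $\phi_K^i=\int[aKb]\,dm_i(a,b)$, and define $\phi_L^i$ likewise. These sequences converge weakly to $\phi_K$ and $\phi_L$. The submanifolds $N(aKb)$ form a smooth compact family, so the rapid decay estimates outside $\Gamma$ hold uniformly for them, and hence for the currents of $\phi_K^i$. Thus $\phi_K^i\to\phi_K$ in the H\"ormander topology; see~\cite[Sec.~8.2]{Hor}.

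By Proposition~\ref{prop:continuity} and Lemma~\ref{lem:indicator}, we get
\[
\langle\phi_K*\phi_L,\mu\rangle=\lim_{i\to\infty}\iint\mu(aKb\,cLd)\,dm_i(a,b)\,dm_i(c,d).
\]
The set $aKbcLd$ is a left translate of $K^kL^l$, where $k=(bcd)^{-1}$ and $l=d^{-1}$. By Lemma~\ref{lem:product} the integrand is continuous, and the formula follows.
\end{proof}

\section{Non-commutativity}\label{sec:noncomm}
Here we extract from Theorem~\ref{main:kinematic} a necessary condition for commutativity, and we show that it fails outside the two cases of Theorem~\ref{main:classification}.

Fix a maximal torus $\mathbb{T}\subset G$ with Lie algebra $\tor$, and a regular element $\xi\in\tor\cap S$. We write $\Pi=\Pi_\xi$. The space $\m=\tor^\perp$ is the orthogonal sum of the real root planes. The torus acts on each of them by rotations, and $\Pi$ acts on each of them as a non-zero multiple of the rotation by $\pi/2$. Moreover, $\Pi$ vanishes on $\tor$.

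\subsection{The leading term of a commutator}
For a minor $D$ and symmetric endomorphisms $r,s$ of $\g$, put
\[
b_D(r,s)=dD_{r+s}\big(r\Pi s-s\Pi r\big).
\]
Let $\mathcal H$ be the space of smooth real functions on $\g\setminus\{0\}$ that are positively homogeneous of degree one. For $h\in\mathcal H$ and $k\in G$, let
\[
r_k(h)=\Hess(h\circ\Ad_k)(\xi)=\Ad_k^{-1}\,\Hess h(\Ad_k\xi)\,\Ad_k,
\]
and define
\[
B_D(h,h')=\int_{G\times G}b_D\big(r_k(h),r_l(h')\big)\,dk\,dl .
\]

\begin{prop}\label{prop:criterion}
Suppose that $B_D$ does not vanish identically on $\mathcal H\times\mathcal H$ for some minor $D$. Then there are ovaloids $A,B\subset\g$ such that $K=\exp(\eps A)$ and $L=\exp(\eps B)$ satisfy $\phi_K*\phi_L\neq\phi_L*\phi_K$ for all small $\eps>0$.
\end{prop}

\begin{proof}
The function $B_D$ is polynomial, and continuous for the $C^2$ norm on $S$. We can therefore find real analytic $h,h'\in\mathcal H$ with $B_D(h,h')\ne0$. The polynomial
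\[
\tau\mapsto B_D\big(h+\tau|\cdot|,\,h'+\tau|\cdot|\big)
\]
is non-zero, and for large $\tau$ its two arguments are support functions of ovaloids. This provides ovaloids $A$ and $B$ with $B_D(h_A,h_B)\neq0$.

Suppose that $\phi_K$ and $\phi_L$ commute. Apply Proposition~\ref{prop:average} and Theorem~\ref{main:kinematic} to both orders of the factors. Since $f$ is arbitrary and the inner integral in Theorem~\ref{main:kinematic} is continuous on $S$, we obtain at the point $\xi$ the identity
\[
\int_{G\times G}\Big(D(\rho_k+\sigma_l+\rho_k\Pi\sigma_l)-D(\rho_k+\sigma_l+\sigma_l\Pi\rho_k)\Big)\,dk\,dl=0.
\]
If $D$ has order $j$, then by~\eqref{eq:rho-limit} the left-hand side is $\eps^{j+1}B_D(h_A,h_B)+O(\eps^{j+2})$. This is non-zero for small $\eps$.
\end{proof}

\subsection{Reduction to the maximal torus}
For an endomorphism $X$ of $\g$ and $t\in\mathbb T$, we write $X_t=\Ad_t^{-1}X\Ad_t$.

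\begin{lem}\label{lem:localization}
Suppose that $B_D=0$ for all minors $D$. Let $D$ be a minor whose rows and columns lie in $\m\otimes\C$, and let $X,Y$ be symmetric endomorphisms of $\g$ that vanish on $\tor$.
\begin{enumerate}
\item[(i)] If $\dim\tor\ge2$, then for all $h'\in\mathcal H$ we have
\[
\int_{\mathbb T\times G}b_D\big(X_t,r_l(h')\big)\,dt\,dl=0.
\]
\item[(ii)] If $\dim\tor\ge3$, then
\[
\int_{\mathbb T\times\mathbb T}b_D(X_t,Y_{t'})\,dt\,dt'=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tor_+$ be the open Weyl chamber that contains $\xi$. The map $(k\mathbb T,\eta)\mapsto\Ad_k\eta$ is a diffeomorphism from $G/\mathbb T\times\tor_+$ onto an open subset of $\g$. Let $\kappa$ be a smooth cutoff function on $\tor\setminus\{0\}$ that is homogeneous of degree zero, supported in $\tor_+$ and equal to $1$ near $\xi$. Given a unit vector $e\in\tor\cap\xi^\perp$ and a real function $w\in C^\infty(G/\mathbb T)$, define $q\in\mathcal H$ by
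\[
q(\Ad_k\eta)=w(k\mathbb T)\,\kappa(\eta)\,\frac{\langle\eta,e\rangle^2}{2|\eta|},\qquad \eta\in\tor_+,
\]
and by zero elsewhere. The function $\Ad_k\eta\mapsto\langle\eta,e\rangle$ vanishes on the orbit of $\xi$, and its gradient at $\Ad_k\xi$ is $\Ad_ke$. Therefore
\[
r_k(q)=w(k\mathbb T)\,e\otimes e .
\]

(i) Let $D^e$ be the minor obtained from $D$ by appending $e$ as a last row and as a last column. Since $e\perp\m$, we have
\[
D^e(\rho+\tau\,e\otimes e)=D^e(\rho)+\tau D(\rho).
\]
Since $\Pi e=0$ and $\Pi$ is skew-symmetric, adding a multiple of $e\otimes e$ to $r$ does not change $r\Pi s-s\Pi r$. It follows that
\[
0=B_{D^e}(h+q,h')-B_{D^e}(h,h')=\int_{G\times G}w(k\mathbb T)\,b_D\big(r_k(h),r_l(h')\big)\,dk\,dl
\]
for all $h,h'\in\mathcal H$. Take $h(\eta)=\langle X\eta,\eta\rangle/(2|\eta|)$. As $X\xi=0$, we have $r_t(h)=X_t$ for $t\in\mathbb T$. Letting $w$ tend to the Dirac mass at the coset $\mathbb T$ gives the claim.

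(ii) Choose a unit vector $e'\in\tor$ orthogonal to $\xi$ and $e$, and construct $q'$ from $e'$ and a second function $w'$. Append both $e$ and $e'$ to the rows and to the columns of $D$, and call the result $D^{e,e'}$. The coefficient of $\tau\tau'$ in the zero polynomial $B_{D^{e,e'}}(h+\tau q,h'+\tau'q')$ is
\[
\int_{G\times G}w(k\mathbb T)\,w'(l\mathbb T)\,b_D\big(r_k(h),r_l(h')\big)\,dk\,dl .
\]
Take $h$ as before and $h'(\eta)=\langle Y\eta,\eta\rangle/(2|\eta|)$, and let both $w$ and $w'$ tend to the Dirac mass.
\end{proof}

\subsection{Simple factors of higher rank}

\begin{prop}\label{prop:higher-rank}
If $\g$ has a simple factor of rank at least two, then $B_D\ne0$ for some minor $D$.
\end{prop}

\begin{proof}
Suppose the contrary. By assumption, there are roots $\alpha_1,\alpha_2,\alpha_3$ whose sum is zero. No two of them are proportional. Let $E_1,E_2,E_3\in\m\otimes\C$ be corresponding root vectors. They satisfy
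\begin{equation}\label{eq:isotropic}
\langle E_a,\xi\rangle=0,\qquad\langle E_a,E_b\rangle=0,\qquad\langle[E_1,E_2],E_3\rangle\ne0
\end{equation}
for all $a,b$. Let $D$ be the minor whose rows and columns are both $E_1,E_2,E_3$.

Let $P$ be the orthogonal projection onto the real root plane of $\alpha_1$. It commutes with $\Pi$ and with the action of $\mathbb T$. Put $J=P\Pi$. We apply Lemma~\ref{lem:localization}(i) to $X=\tau P$ and take the coefficient of $\tau$, which gives
\[
\int_G dD_{r_l(h')}\big(Jr_l(h')-r_l(h')J\big)\,dl=0.
\]
The map $J$ is skew-symmetric. It satisfies $JE_1=cE_1$ with $c\ne0$, and $JE_2=JE_3=0$. Hence $dD_s(Js-sJ)=-2cD(s)$ for every $s$, and we conclude that
\begin{equation}\label{eq:mean-minor}
\int_G D\big(r_l(h')\big)\,dl=0\qquad\text{for all }h'\in\mathcal H .
\end{equation}

Given $v_1,v_2,v_3\in\g$, we apply this to
\[
h'(\eta)=\frac{1}{2|\eta|}\sum_{i=1}^3\langle v_i,\eta\rangle^2 .
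\]
By~\eqref{eq:isotropic}, the first and second derivatives of $1/|\eta|$ at $\xi$ vanish in the directions $E_a$. Thus
\[
\langle E_a,r_l(h')E_b\rangle=\sum_{i=1}^3\langle v_i,\Ad_lE_a\rangle\langle v_i,\Ad_lE_b\rangle .
\]
With $\Omega=E_1\wedge E_2\wedge E_3$ and $V=v_1\wedge v_2\wedge v_3$, it follows that $D(r_l(h'))=\langle V,\Ad_l\Omega\rangle^2$. Consider the tensor
\[
\Theta=\int_G\Ad_l\Omega\otimes\Ad_l\Omega\,dl .
\]
Equation~\eqref{eq:mean-minor} says that $\langle V\otimes V,\Theta\rangle=0$. This identity is polynomial in the vectors $v_i$, so it also holds when they are complex. Taking for $V$ the complex conjugate of $\Ad_k\Omega$ and integrating over $k$, we find $\langle\overline\Theta,\Theta\rangle=0$. Hence $\Theta=0$.

On the other hand, the Cartan form $\gamma(x\wedge y\wedge z)=\langle[x,y],z\rangle$ is invariant under $G$. So $(\gamma\otimes\gamma)(\Theta)=\gamma(\Omega)^2$, which is non-zero by~\eqref{eq:isotropic}. This is a contradiction.
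\end{proof}

\subsection{Three simple factors}

\begin{prop}\label{prop:three-factors}
If $\g$ has at least three simple factors, then $B_D\ne0$ for some minor $D$.
\end{prop}

\begin{proof}
In this case $\dim\tor\ge3$, and there are three distinct real root planes $\m_1,\m_2,\m_3$. Identify each of them with $\R^2$ by an orthonormal basis. Let $J$ be the rotation of $\R^2$ by $\pi/2$, so that $\Pi=cJ$ on $\m_2$ with $c\neq0$.

Let $X$ be the symmetric endomorphism whose only non-zero blocks are the identity matrices in positions $(1,2)$ and $(2,1)$. Define $Y$ in the same way with the positions $(2,3)$ and $(3,2)$. For $t,t'\in\mathbb T$, the $(1,2)$-block of $X_t$ is a rotation $U$, and the $(2,3)$-block of $Y_{t'}$ is a rotation $U'$. The only non-zero block of $X_t\Pi Y_{t'}$ is $cUJU'$, in position $(1,3)$. The only non-zero block of $Y_{t'}\Pi X_t$ is in position $(3,1)$.

Choose a unit vector $v\in\m_2$ and put $u=Jv$. Let $D$ be the minor whose rows are the basis of $\m_1$ followed by $u$, and whose columns are the basis of $\m_3$ followed by $v$. Then
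\begin{align*}
D\big(X_t+Y_{t'}+\tau(X_t\Pi Y_{t'}-Y_{t'}\Pi X_t)\big)
&=\det\begin{pmatrix}\tau cUJU'&Uv\\ u^{\mathsf T}U'&0\end{pmatrix}\\
&=\det\begin{pmatrix}\tau cJ&v\\ u^{\mathsf T}&0\end{pmatrix}
=\tau c\,\langle u,Jv\rangle=\tau c .
\end{align*}
So $b_D(X_t,Y_{t'})=c$ for all $t$ and $t'$. The conclusion of Lemma~\ref{lem:localization}(ii) fails, and hence so does its hypothesis.
\end{proof}

\section{The commutative cases}\label{sec:comm}
Throughout this section, $\g$ is $\su(2)$ or $\su(2)\oplus\su(2)$. We use Gelfand's classical trick: an algebra is commutative as soon as one of its anti-automorphisms is the identity map.

\subsection{Invariant valuations on the Lie algebra}

\begin{lem}\label{lem:even}
Let $\nu$ be an $\Ad$-invariant valuation on $\g$, given by integrating a translation-invariant form on $\g\times S$ over the normal cycle. Then $\nu(-A)=\nu(A)$ for every ovaloid $A$.
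\end{lem}

\begin{proof}
After averaging, we may assume that the form is $\Ad$-invariant. Parametrizing the normal cycle by $\xi\mapsto(\nabla h_A(\xi),\xi)$, we get
\[
\nu(A)=\int_SF\big(\xi,\Hess h_A(\xi)\big)\,d\xi .
\]
Here $F(\xi,r)$ is a linear combination of minors of the symmetric endomorphism $r$ of $\xi^\perp$, and $F(\Ad_k\xi,\Ad_k r\Ad_k^{-1})=F(\xi,r)$ for all $k\in G$. Since $\Hess h_{-A}(-\xi)=\Hess h_A(\xi)$, it suffices to prove that $F(-\xi,r)=F(\xi,r)$ when $\xi$ is regular.

Let $\tor$ be the centralizer of $\xi$, with torus $\mathbb T$. There is one root plane $\m_i$ for each simple factor. Choose $w\in G$ that acts on the $i$-th factor as a rotation by $\pi$ about an axis in $\m_i$. The map $R=-\Ad_w$ is the identity on $\tor$ and a reflection on each $\m_i$. By invariance, $F(-\xi,r)=F(\xi,RrR)$.

Let $E_i\in\m_i\otimes\C$ be a root vector and put $E_{-i}=RE_i$. In rank two, let $E_0$ be a unit vector in $\tor\cap\xi^\perp$. These vectors form a basis of $\xi^\perp\otimes\C$, and $RE_a=E_{-a}$ for every index $a$.

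The function $F(\xi,\cdot)$ is invariant under $\mathbb T$, and the positive roots are linearly independent. Hence $F(\xi,\cdot)$ is a linear combination of minors $\det(\langle E_a,rE_b\rangle)_{a\in I,b\in I'}$ in which, for each $i\geq1$, the indices $i$ and $-i$ occur equally often in the disjoint union of $I$ and $I'$. Thus, for each $i\geq 1$, the sets $I\cap\{\pm i\}$ and $I'\cap\{\pm i\}$ are either opposite, or one of them is $\{\pm i\}$ and the other is empty. As $|I|=|I'|$, parity shows that $0$ belongs to both $I$ and $I'$ or to neither. Only two possibilities remain.
\begin{itemize}
\item We have $I'=-I$. Replacing $r$ with $RrR$ transposes the matrix $(\langle E_a,rE_{-b}\rangle)_{a,b\in I}$, because $r$ is symmetric.
\item Up to exchanging $I$ and $I'$, we have $I\setminus\{0\}=\{\pm1\}$ and $I'\setminus\{0\}=\{\pm2\}$. Replacing $r$ with $RrR$ swaps two rows and two columns.
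\end{itemize}
In both cases the minor is unchanged. Hence $F(\xi,RrR)=F(\xi,r)$.
\end{proof}

\subsection{End of the classification}

\begin{proof}[Proof of Theorem~\ref{main:classification}]
Let $\iota\colon G\to G$ be the inversion. The exterior product and the pushforward are compatible with diffeomorphisms, and $(xy)^{-1}=y^{-1}x^{-1}$. Thus $\iota_*$ preserves $\A(G)$ and satisfies
\[
\iota_*(\mu*\nu)=\iota_*\nu*\iota_*\mu .
\]
Let $\mu\in\A(G)$ and suppose that $\delta=\mu-\iota_*\mu$ is non-zero. Proposition~\ref{prop:symbol} provides a non-zero valuation $\delta_j$ on $\g$. It is $\Ad$-invariant because $\delta$ is invariant under conjugation, and it is odd because $\iota_*\delta=-\delta$. But it is also even, by Lemma~\ref{lem:even} if $j<n$ and trivially if $j=n$. This contradiction shows that $\iota_*$ is the identity of $\A(G)$, which is therefore commutative.

Every other non-zero compact semisimple Lie algebra has a simple factor of rank at least two, or at least three simple factors. By Propositions~\ref{prop:higher-rank}, \ref{prop:three-factors}, \ref{prop:criterion} and~\ref{prop:average}, the algebra $\A(G)$ of such a group contains two elements $\phi_K$ and $\phi_L$ that do not commute.
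\end{proof}

\section{Mean volumes of products}\label{sec:volumes}
It remains to detect a non-zero commutator by means of the volume and of a third convex body.

\begin{proof}[Proof of Theorem~\ref{main:volumes}]
Since $\dim G>6$, Section~\ref{sec:noncomm} provides convex bodies $K$ and $L$ in the given neighborhood such that
\[
\delta=\phi_K*\phi_L-\phi_L*\phi_K
\]
is a non-zero element of $\A(G)$. By Proposition~\ref{prop:symbol}, there is an ovaloid $A$ such that $Q=\exp(\eps A)$ satisfies $\delta(Q)\ne0$ for all small $\eps$. We fix such an $\eps$, small enough that $Q$ is convex with positive definite second fundamental form and that $Q^{-1}$ lies in the interior of the given neighborhood.

Choose vector fields $X_1,\dots,X_d$ on $G$ whose lifts to the cosphere bundle span all of its tangent spaces. For $p\in\R^d$, let $\psi_p$ be the time-one flow of $\sum p_iX_i$. For $p$ in a small ball around $0$, the following properties hold:
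\begin{itemize}
\item the family $(\psi_p)$ satisfies the submersion hypothesis of Proposition~\ref{prop:Fu};
\item the set $N_p=\psi_p(Q)^{-1}$ is convex and lies in the given neighborhood;
\item $|\delta(\psi_p(Q))-\delta(Q)|<|\delta(Q)|/2$.
\end{itemize}
Let $dp$ be a smooth probability measure supported in this ball. We apply Proposition~\ref{prop:Fu} to the diffeomorphisms $x\mapsto a\psi_p(x)b$ with $a,b\in G$. We obtain a bi-invariant smooth valuation
\[
\nu(P)=\iiint\chi\big(P\cap aN_p^{-1}b\big)\,da\,db\,dp
\]
which satisfies
\[
\langle\delta,\nu\rangle=\int\delta\big(\psi_p(Q)\big)\,dp\neq0 .
\]

If $P$ is convex, then $\chi(P\cap aN_p^{-1}b)$ equals $1$ when $a\in Pb^{-1}N_p$, and it equals $0$ otherwise. In this case,
\[
\nu(P)=\iint\vol(PgN_p)\,dg\,dp .
\]
This applies to $P=K^kL^l$ and to $P=L^lK^k$, by Lemma~\ref{lem:product}. Using Proposition~\ref{prop:average} and the invariance of the Haar measure, we find
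\[
\langle\delta,\nu\rangle=\int\!\!\int_{G\times G}\Big(\vol(KgLg'N_p)-\vol(LgKg'N_p)\Big)\,dg\,dg'\,dp .
\]
The inner integral is therefore non-zero for some $p$, and we take $N=N_p$.
\end{proof}

\end{document}
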